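\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
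\DeclareMathOperator{\Spec}{Spec}

\title[A sublinear bound in the open image theorem]
{Exceptional primes of elliptic curves\\ and a sublinear bound in the
open image theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field and $E/K$ an elliptic curve of height $h$
without complex multiplication. Using the extended Riemann hypothesis,
a proof of which was recently announced, we show that the Galois
representation on $E[\ell]$ is surjective for every prime
\[
\ell>C(K)\,h\exp\Big(-\frac{\sqrt{\log h}}{40\log\log h}\Big).
\]
The two known approaches, through periods and through the Chebotarev
density theorem under the Riemann hypothesis, both stop at a constant
multiple of $h$. The new input is unconditional and uniform in $K$. If
the image lies in a Borel subgroup or in the normalizer of a Cartan
subgroup, then the bad primes of $E$ that no quadratic twist removes
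have logarithmic mass $o(h+\ell)$ as $\ell\to\infty$. At such a prime,
if $j(E)$ is integral there, $E$ is congruent to an elliptic point of a
modular curve. We amplify these congruences with Hecke correspondences
and collect them in one interpolation determinant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

\subsection{Background}

Banks~\cite{Ba}, following OpenAI~\cite{OAI1} and Kerr~\cite{Ke},
excludes Landau--Siegel zeros over a base field and makes the
Brauer--Siegel theorem effective for its Galois extensions. The method
sets congruences at many primes against the heights of a set of points
and a zero estimate. Since then, a proof of the extended Riemann
hypothesis (ERH) for all Dedekind zeta functions has been
announced~\cite{OAI2}. We have not verified that proof, and we mark
the statements that use ERH. It answers the questions of effectivity
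considered in~\cite{Ba}. Here we apply the same kind of argument to a
neighboring question that ERH leaves open.

Let $E$ be an elliptic curve without complex multiplication (CM) over
a number field $K$, and let
$\rho_{E,\ell}\colon\Gal(\Qbar/K)\to\GL_2(\F_\ell)$ be the
representation on its $\ell$-torsion. The prime $\ell$ is
\emph{exceptional} if $\rho_{E,\ell}$ is not surjective.
Serre~\cite{Se1} proved that there are finitely many exceptional primes
and asked whether they are bounded in terms of $K$. Over $\Q$, the work
of Mazur~\cite{Ma2} and of Bilu and Parent~\cite{BP} leaves only the
case in which the image normalizes a nonsplit Cartan subgroup. That
case is the non-CM counterpart of the class number one problem, since
an imaginary quadratic field of class number one in which $\ell$ is
inert gives a rational point on the same modular
curve~\cite[Appendix]{Se3}.

There are two ways to bound the exceptional primes of a given curve.
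The first is transcendence theory. Masser and W\"ustholz~\cite{MW}
obtained a power of the height $h$ of $E$. From the period theorem of
Gaudron and R\'emond~\cite{GR}, Le~Fourn~\cite{LF} obtained
$\ell\ll_K h$ when the image normalizes a Cartan subgroup. The second
is the Chebotarev density theorem under ERH. This approach is due to
Serre~\cite{Se2}, and Larson and Vaintrob~\cite{LV} brought it to
$\ell\ll_K 1+\log N_E$, where $N_E$ is the norm of the conductor;
see~\cite{MWa} for explicit constants over $\Q$. A suitable quadratic
twist has $\log N_E\ll_K h$, and for a typical curve nothing better is
true. Thus both methods arrive at $\ell\ll_K h$, which is the best
general bound in terms of the height that we know of.

We go below this bound by showing that a curve with a large exceptional
prime is never typical. The saving exceeds every power of $\log h$. It
is smaller than every power of $h$, and we do not settle Serre's
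question.

\subsection{Results}

Write $h(\cdot)$ for the absolute logarithmic Weil height, and put
\[
h(E):=\max\{h(j(E)),3\},\qquad
\Psi(x):=\exp\Big(\frac{\sqrt{\log x}}{40\log\log x}\Big)\quad(x\ge 3).
\]

\begin{theorem}\label{thm:serre}
Assume ERH. For every number field $K$ there is a constant $C(K)$ such
that every exceptional prime $\ell$ of every elliptic curve $E/K$
without CM satisfies
\[
\ell\le C(K)\,\frac{h(E)}{\Psi(h(E))}.
\]
\end{theorem}

ERH enters only through the theorem of Larson and Vaintrob. Everything
else is contained in the following unconditional inequality. For $E/K$
without CM and $j=j(E)$, let $R(E)$ be the finite set of primes $v$ of
$K$ such that
\[
v(j)<0,\qquad\text{or}\qquad 3\nmid v(j),\qquad\text{or}\qquad
2\nmid v(j-1728).
\]
Away from $6$, these are the primes at which every quadratic twist of
$E$ has bad reduction. Put
\[
\fn(E):=\frac1{[K:\Q]}\sum_{v\in R(E)}\log\mathrm{N}v .
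\]
Trivially $\fn(E)\ll h(E)$.

\begin{theorem}\label{thm:main}
There is an absolute, effectively computable constant $C$ with the
following property. Let $K$ be any number field, let $E/K$ be an
elliptic curve without CM, and let $\ell\ge 5$ be a prime. If the image
of $\rho_{E,\ell}$ lies in a Borel subgroup or in the normalizer of a
Cartan subgroup, then
\[
\fn(E)\le C\,\frac{h(E)+\ell}{\Psi(\ell)}.
\]
\end{theorem}

The constant does not depend even on the degree of $K$.

\subsection{Outline of the proof}

The curve $E$ gives a $K$-rational point $P$ on a modular curve $Y$ of
level $\ell$. The primes with $v(j)<0$ are easily seen to contribute
little to $\fn(E)$. The others are treated in three steps.

\medskip\noindent\textbf{The congruence.}
At such a prime, inertia acts on the reduction of $E$ through an
automorphism other than $\pm1$, and this automorphism preserves the
level structure. Hence $P$ is congruent to an elliptic point of $Y$.
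There are only $O(\ell)$ elliptic points, and their number is a
fraction $O(1/\ell)$ of the degree of $j\colon Y\to\mathbb{A}^1$.

\medskip\noindent\textbf{The determinant.}
One can form a determinant from the Taylor coefficients of functions on
$Y$ at $P$ and at the elliptic points. In suitable units, the
congruences contribute $\fn(E)$ to its divisibility, while its height
is $O(h(E)+\ell\log\ell)$. This recovers nothing beyond the trivial
bound.

\medskip\noindent\textbf{The amplification.}
We replace $P$ by its Hecke translates of degree $a$, and the elliptic
points by their translates of degree $b$. Here $a$ and $b$ are products
of small primes that split in the CM field. The endomorphisms of the CM
curve of degree prime to $\ell$ permute the elliptic points, so there
are congruences between the two families whenever $b\mid a$. With
suitable multiplicities the height is still $O(h(E)+\ell\log\ell)$, but
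the divisibility is multiplied by a factor
$\Omega\ge\Psi(\ell)\log\ell$. The product formula then gives
Theorem~\ref{thm:main}.

\medskip

Several ideas are borrowed. Interpolation determinants are due to
Laurent~\cite{La}. Using the images of a point under many
correspondences, with unequal multiplicities, goes back to
Dobrowolski~\cite{Do}. That a CM point recurs among its own Hecke
translates at split primes is familiar from Gross and
Zagier~\cite{GZ}. Our weights are a simple form of Soundararajan's
resonator~\cite{So}.

\medskip
\begin{center}
\begin{tabular}{@{}ll@{}}
\S\ref{sec:serre}& Theorem~\ref{thm:serre} from Theorem~\ref{thm:main}\\
\S\ref{sec:points}& the points, their multiplicities, and the zero estimate\\
\S\ref{sec:local}& radii of convergence and the congruences\\
\S\ref{sec:proof}& Theorem~\ref{thm:main}\\
\S\ref{sec:remarks}& remarks
\end{tabular}
\end{center}

\subsection{Conventions}

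The letters $\ell,p,q$ denote rational primes. A prime $v$ of $K$ is
identified with its valuation onto $\Z$, and $\pi_v\in K$ has
$v(\pi_v)=1$. For a place $w$ of a number field $L$, the absolute value
$|\cdot|_w$ extends the usual real or $q$-adic one, $\C_w$ is the
completed algebraic closure of $L_w$, and $d_w:=[L_w:\Q_w]/[L:\Q]$. We
put $c_w:=2$ if $w$ is Archimedean and $c_w:=1$ otherwise. For
squarefree $n$ we put $\varphi(n):=\prod_{p\mid n}(p-1)$ and
$\psi(n):=\prod_{p\mid n}(p+1)$. Implied constants are absolute unless
a subscript says otherwise. If $A\to A'$ is an isogeny of degree $n$
between elliptic curves over $\Qbar$, then by~\cite{Pa},
\begin{equation}\label{eq:pazuki}
h(j(A'))\le h(j(A))+12\log n+O(1).
\end{equation}

\section{Exceptional primes}\label{sec:serre}

In this section we take Theorem~\ref{thm:main} for granted and deduce
Theorem~\ref{thm:serre}.

\begin{lemma}[Larson and Vaintrob~\cite{LV}]\label{lem:LV}
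Assume ERH. Every exceptional prime $\ell$ of an elliptic curve $E/K$
without CM satisfies $\ell\ll_K 1+\log N_E$.
\end{lemma}

\begin{lemma}\label{lem:twist}
Every $E/K$ without CM has a quadratic twist $E'$ with
$\log N_{E'}\ll_K\fn(E)+1$.
\end{lemma}

\begin{proof}
Fix a finite set $S$ of primes of $K$ that contains those above $6$ and
generates the class group. Choose a Weierstrass equation for $E$, with
invariants $c_4,c_6$ and discriminant $\Delta_E$. Let
$v\notin S\cup R(E)$. Since $j=c_4^3/\Delta_E$ and
$j-1728=c_6^2/\Delta_E$, we have $6\mid v(\Delta_E)$. By the choice of
$S$ there is $\theta\in K^\times$ with $6v(\theta)=-v(\Delta_E)$ for
all such $v$. The twist $E'$ by $\theta$ has an equation of
discriminant $\theta^6\Delta_E$. As $v(j)\ge0$ and $v\nmid 6$, it has
good reduction at $v$. At the remaining primes the conductor exponent
is bounded in terms of $K$~\cite[Theorem~IV.10.4]{Si}.
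\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:serre}]
Put $h:=h(E)$. Since $h/\Psi(h)\gg1$, we may assume that $\ell$ is
large in terms of $K$. Then $\det\rho_{E,\ell}$ is surjective, and the
projective image is not $A_4$, $S_4$ or $A_5$
(see~\cite[Introduction]{Ma1}). By the classification of subgroups of
$\GL_2(\F_\ell)$ in~\cite[\S2]{Se1}, the image lies in a Borel subgroup
or in the normalizer of a Cartan subgroup. These groups contain $-1$,
so $\ell$ is exceptional for every quadratic twist of $E$.
Lemmas~\ref{lem:LV} and~\ref{lem:twist} and Theorem~\ref{thm:main} give
\[
\ell\ll_K\fn(E)+1\ll\frac{h+\ell}{\Psi(\ell)}.
\]
As $\ell$ is large, this forces $\ell\le h$, and so
\begin{equation}\label{eq:chain}
\ell\,\Psi(\ell)\ll_K(\fn(E)+1)\,\Psi(\ell)\ll h .
\end{equation}
If $\ell\le h/\Psi(h)$ we are done. Otherwise
$\Psi(\ell)\ge\Psi(h/\Psi(h))\gg\Psi(h)$, because for large $u$ the
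function $\sqrt u/\log u$ is increasing, with derivative less than
$u^{-1/2}$. Now \eqref{eq:chain} gives the theorem.
\end{proof}

\section{The points and the zero estimate}\label{sec:points}

From here to the end of \S\ref{sec:proof}, we let $K$, $E$, $\ell$ be
as in Theorem~\ref{thm:main}. In view of the trivial bound, we assume
that $\ell$ exceeds a large absolute constant. Let
$H\subset\GL_2(\F_\ell)$ be a Borel subgroup, or the normalizer of a
Cartan subgroup, that contains the image. Its index $\delta$ satisfies
$\ell+1\le\delta\le\ell(\ell+1)/2$. Moreover $-1\in H$ and
$\det H=\F_\ell^\times$.

\subsection{The modular curve}

A \emph{level structure} on an elliptic curve $A$ over an algebraically
closed field of characteristic other than $\ell$ is an $H$-orbit of
isomorphisms $\F_\ell^2\to A[\ell]$. Let $Y$ be the coarse moduli space
of pairs $(A,\alpha)$ with $\alpha$ a level
structure~\cite[Chapter~IV]{DR}. It is a smooth, geometrically
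connected affine curve over $\Q$. The map $j\colon Y\to\mathbb{A}^1$ is
finite of degree $\delta$ and is \'etale outside $0$ and $1728$. An
elliptic curve over a $\Q$-algebra $R$, with a basis of its
$\ell$-torsion, defines a morphism $\Spec R\to Y$. Our hypothesis
provides a point
\[
P=(E,\alpha_E)\in Y(K).
\]
If $C\subset A$ is a subgroup of order prime to $\ell$, we write
$(A,\alpha)/C$ for the curve $A/C$ with the image of $\alpha$.

Call a point $y$ of $Y$ \emph{plain} if $j(y)\ne 0,1728$. At a plain
point, $X=j-j(y)$ is a local parameter, and we write $F_y(X)$ for the
Taylor series of a regular function $F$ on $Y$.

\subsection{The elliptic points}

Fix $e\in\{2,3\}$; the construction is carried out once for each value.
Define curves $A_s$ and maps $\iota$ as follows, where $\omega$ is a
primitive cube root of unity:
\begin{equation}\label{eq:family}
\begin{aligned}
e=2:&\quad A_s\colon y^2=x^3+3x+2s,& j(A_s)&=\frac{1728}{1+s^2},&
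\iota(x,y)&=(-x,iy),\\
e=3:&\quad A_s\colon y^2=x^3+3sx+2,& j(A_s)&=\frac{1728s^3}{1+s^3},&
\iota(x,y)&=(\omega x,y).
\end{aligned}
\end{equation}
The discriminant of $A_s$ is $-1728(1+s^e)$. The map $\iota$ is an
isomorphism $A_s\to A_{\xi s}$, where $\xi=-1$ or $\xi=\omega^{-1}$
respectively. In particular it is an automorphism of $A_0$, and the
endomorphism ring of $A_0$ is the principal ideal domain
$\cO:=\Z[\iota]$. Let $\cA$ be the set of level structures $\alpha$ on
$A_0$ with $\iota\alpha=\alpha$.

\begin{lemma}\label{lem:elliptic}
We have $|\cA|\le 3\delta/\ell\le 2\ell$. If $\gamma\in\cO$ has degree
prime to $\ell$, then $\gamma\cA=\cA$.
\end{lemma}

\begin{proof}
The action of $\iota$ on $A_0[\ell]$ has determinant one and distinct
eigenvalues. Its conjugacy class $\mathsf{c}$ in $\GL_2(\F_\ell)$
therefore has at least $\ell(\ell-1)$ elements, and
$|\cA|=\delta\,|\mathsf{c}\cap H|/|\mathsf{c}|$. A Borel subgroup has
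at most $2\ell$ elements with given eigenvalues. The normalizer of a
Cartan subgroup has at most $2(\ell+1)$ elements of determinant one.
This gives the first claim. The second holds because $\gamma$ commutes
with $\iota$.
\end{proof}

\subsection{The weights}

Put
\[
k:=\Big\lfloor\frac{\log\ell}{20\log\log\ell}\Big\rfloor,\qquad
r:=\Big\lfloor\frac19\sqrt{\frac{k}{\log k}}\Big\rfloor,\qquad
T:=k^2,\qquad B:=(3T)^k .
\]
Then $1\le r<k$ and $B\le\ell^{1/10}$. Let $\cP$ be the set of primes
in $(T,2T]$ that split in $\cO$, and put $J:=|\cP|$. By the prime
number theorem for the moduli $3$ and $4$,
\[
T\ge J\ge\frac{T}{3\log T}\ge 2k .
\]
For $0\le i\le k$ let $\cN_i$ be the set of products of $i$ distinct
primes of $\cP$, and put
\[
\lambda_n:=\big(|\cN_i|\,\psi(n)\big)^{-1/2}\qquad(n\in\cN_i).
\]
Since $|\cN_i|\le B$ and $\psi(n)\le B$, we have
\begin{equation}\label{eq:sums}
\sum_{n\in\cN_i}\psi(n)\lambda_n^2=1,\qquad
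\sum_{n\in\cN_i}\psi(n)\lambda_n\le B,\qquad
\sum_{n\in\cN_i}\psi(n)\le B^2 .
\end{equation}
In what follows, $a$ always lies in $\cN_k$ and $b$ in $\cN_{k-r}$.
Because $J\ge2k$, we have $\lambda_a\le\lambda_b\le1$ whenever
$b\mid a$. The amplification factor is
\[
\Omega:=\sum_{a}\sum_{b\mid a}2^r\varphi(b)\lambda_a\lambda_b .
\]

\begin{lemma}\label{lem:omega}
$\Omega\ge\Psi(\ell)\log\ell$.
\end{lemma}

\begin{proof}
For $b\mid a$ we have $\varphi(b)/\psi(b)\ge(1-2/T)^k\ge\frac12$ and
$\psi(a/b)\le(3T)^r$. Each $a$ has $\binom kr\ge(k/r)^r$ divisors $b$,
and $|\cN_k|/|\cN_{k-r}|\ge(J/2k)^r$. Hence
\[
\Omega\ge\frac12\Big(\frac{|\cN_k|}{|\cN_{k-r}|}\Big)^{1/2}
\binom kr\frac{2^r}{(3T)^{r/2}}
\ge\frac12\Big(\frac{2k}{r}\sqrt{\frac{J}{6kT}}\Big)^r
\ge\frac12\Big(\frac1{3r}\sqrt{\frac k{\log k}}\Big)^r\ge\frac{3^r}2 .
\]
Finally $r\ge(1-o(1))\sqrt{\log\ell}/(9\sqrt{20}\log\log\ell)$, and
$(\log 3)/(9\sqrt{20})>1/37$.
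\end{proof}

\subsection{The points}

Call a subgroup of $A_0$ of order $b$ \emph{primitive} if none of its
subgroups of prime order is stable under $\cO$. Define subsets of
$Y(\Qbar)$ by
\begin{align*}
\cX_a&:=\{P/C:\ C\subset E\text{ of order }a\},\\
\cZ_b&:=\{(A_0,\alpha)/C:\ \alpha\in\cA,\ C\subset A_0
\text{ primitive of order }b\},
\end{align*}
and put $\cX:=\bigcup_a\cX_a$ and $\cZ:=\bigcup_b\cZ_b$.

Since $E$ has no CM, its quotients by distinct cyclic subgroups are not
isomorphic. Thus $|\cX_a|=\psi(a)$, the sets $\cX_a$ are disjoint, and
their points have no CM. If $C$ is primitive of order $b$, the
endomorphism ring of $A_0/C$ contains $\Z+b\cO$ and is not maximal at
any $p\mid b$, so it equals $\Z+b\cO$. Hence the sets $\cZ_b$ are
disjoint from one another and from $\cX$. Since $b>1$, all points of
$\cX\cup\cZ$ are plain. We have $|\cZ_b|\le|\cA|\psi(b)$, and by
\eqref{eq:pazuki},
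\begin{equation}\label{eq:heights}
h(j(x))\ll h(E)+\log\ell\quad(x\in\cX),\qquad
h(j(z))\ll\log\ell\quad(z\in\cZ).
\end{equation}

The set $j(\cZ)$ consists of at most $B^2$ algebraic integers and is
stable under $\Gal(\Qbar/\Q)$. So
\[
\Pi:=6\ell\prod_{p\in\cP}p\prod_{u\in j(\cZ)}u(u-1728)
\]
is a nonzero integer, and $\log|\Pi|\ll B^2\log\ell$ by
\eqref{eq:heights}. Let $\cQ$ be the set of its prime factors. Then
\begin{equation}\label{eq:Q}
\sum_{q\in\cQ}\log q\ll\ell^{1/4}.
\end{equation}

\subsection{The zero estimate}

Let $L\supset K$ be a number field over which all points of
$\cX\cup\cZ$ are defined. Choose a basis $f_1,\dots,f_\delta$ of
$\Q(Y)$ over $\Q(j)$ whose members are integral over $\Z[j]$. Their
equations of integral dependence show that, for a large enough integer
$g$, the functions $f_i/j^g$ are regular at the cusps and
\begin{equation}\label{eq:f}
|f_i(y)|_w\le\big(c_w\max\{1,|j(y)|_w\}\big)^g
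\end{equation}
for all places $w$ of $L$ and all $y\in Y(\C_w)$. We need no bound on
$g$, because it stays fixed while the following parameter grows.

Let $M$ be a large integer, and put $m_n:=\lfloor\lambda_nM\rfloor$.
Give a point $y$ the multiplicity $m(y):=m_a$ if $y\in\cX_a$, and
$m(y):=m_b$ if $y\in\cZ_b$. Put
\[
N:=\sum_{y\in\cX\cup\cZ}m(y),\qquad D:=\lfloor N/\delta\rfloor-g-1 .
\]
By \eqref{eq:sums} and Lemma~\ref{lem:elliptic},
\begin{equation}\label{eq:D}
D+g\le\frac{(1+|\cA|)BM}{\delta}\le\frac{4BM}{\ell},\qquad
0<N-\delta D\le\delta(g+2).
\end{equation}
For $y\in\cX\cup\cZ$ and $n\ge0$, let $\mathbf{r}(y,n)\in L^{\delta D}$
be the row vector of the coefficients of $X^n$ in $F_y(X)$, as $F$ runs
over the functions
\begin{equation}\label{eq:columns}
j^{\nu}f_i\qquad(0\le\nu<D,\ 1\le i\le\delta).
\end{equation}
Let $\cM$ be the $N\times\delta D$ matrix with rows $\mathbf{r}(y,n)$,
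$0\le n<m(y)$.

\begin{lemma}\label{lem:zero}
The matrix $\cM$ has rank $\delta D$.
\end{lemma}

\begin{proof}
Since $Y$ is geometrically connected, a nontrivial $\Qbar$-linear
combination of the functions \eqref{eq:columns} is a nonzero function
on an irreducible curve. Its polar divisor has degree at most
$\delta(D+g)<N$. So it cannot vanish to order $m(y)$ at every $y$.
\end{proof}

\section{Radii of convergence and congruences}\label{sec:local}

\subsection{The radius at an arbitrary place}

Put $\eps_w:=1$ for Archimedean $w$ and $\eps_w:=|1728\,\ell^2|_w$ for
finite $w$. For a plain point $y\in Y(\C_w)$ put
\[
\varrho_w(y):=\eps_w\min\{1,\ |j(y)|_w,\ |j(y)-1728|_w\}.
\]

\begin{lemma}\label{lem:radius}
For every regular function $F$ on $Y$, the series $F_y(X)$ converges
for $|X|_w<\varrho_w(y)$.
\end{lemma}

\begin{proof}
For Archimedean $w$ this holds because $j$ is a covering map outside
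$0$ and $1728$. Let $w$ be finite, drop it from the notation for
absolute values, and put $j_1:=j(y)$. Fix $\varrho<\varrho_w(y)$ in
$|\C_w^\times|$. Let $\cT$ be the ring of power series converging on
$|X|\le\varrho$, with supremum norm $\|\cdot\|$ and unit ball
$\cT^\circ$. It suffices to construct an elliptic curve over $\cT$ of
invariant $j_1+X$, with a basis of its $\ell$-torsion, that specializes
to $y$ at $X=0$. Indeed, since $j$ is \'etale at $y$, the pullback of
$F$ under the resulting morphism $\Spec\cT\to Y$ is $F_y$.

\emph{Case 1: $|j_1|\le1$.} The curve $A$ underlying $y$ has an
integral Weierstrass equation with unit discriminant. Let $a_6$ be its
constant term and $c_4,c_6$ its usual invariants. The function
\[
\frac{1+X/(j_1-1728)}{1+X/j_1}
\]
differs from $1$ by less than $\eps_w\le|4|$ in norm. So it has a
square root $u\in\cT$ with $u(0)=1$ and $\|u-1\|<\eps_w/|2|$. Replace
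$a_6$ by $a_6+\eta$, where
\[
\eta:=c_6(1-u)/864,\qquad\|\eta\|<|\ell|^2 .
\]
This leaves $c_4$ unchanged and replaces $c_6$ by $c_6u$. As
$c_6^2/c_4^3=(j-1728)/j$, the new curve $\cE$ has invariant $j_1+X$.
Choose $\pi\in\C_w^\times$ with $\|\eta\|\le|\pi|<|\ell|^2$. Then $\cE$
is an elliptic curve over $\cT^\circ$ that is congruent to $A$ modulo
$\pi$.

Let $Q\in A[\ell]$. By smoothness, its class modulo $\pi$ lifts to a
point $\widetilde Q\in\cE(\cT^\circ)$, and $\ell\widetilde Q$ lies in
the formal group $\widehat\cE(\pi\cT^\circ)$. In the formal group,
$[\ell](t)=\ell t+O(t^2)$ with coefficients in $\cT^\circ$. Since
$|\pi|<|\ell|^2$, the contraction principle shows that
\[
[\ell]\colon\widehat\cE\big(\tfrac{\pi}{\ell}\cT^\circ\big)
\longrightarrow\widehat\cE(\pi\cT^\circ)
\]
is bijective. We can therefore correct $\widetilde Q$ to an
$\ell$-torsion point $Q'$ congruent to $Q$ modulo $\pi/\ell$. The same
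bijectivity in the fiber $X=0$ shows that $Q'(0)=Q$. Applying this to a
basis of $A[\ell]$ that represents $y$ gives two sections of
$\cE[\ell]$. They form a basis over $\cT$, because $\cE[\ell]$ is
finite \'etale over the connected scheme $\Spec\cT$.

\emph{Case 2: $|j_1|>1$.} The Tate parameter attached to the invariant
$j$ is given by a series in $j^{-1}+j^{-2}\Z[[j^{-1}]]$. Substituting
$j=j_1+X$ gives a unit $\mathsf{q}(X)$ of $\cT$ with $\|\mathsf{q}\|<1$
and $\|\mathsf{q}/\mathsf{q}(0)-1\|<|\ell|^2$. By Hensel's lemma it has
an $\ell$-th root in $\cT$. The Tate curve with parameter $\mathsf{q}$
then has the basis $(\zeta_\ell,\mathsf{q}^{1/\ell})$ of $\ell$-torsion
over $\cT$, and a constant change of basis makes it specialize to $y$.
\end{proof}

Evaluation of the series $F_y$ at a point $X$ of the disc defines a
point of $Y(\C_w)$ of invariant $j(y)+X$. So \eqref{eq:f} and Cauchy's
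inequality show that every entry of $\mathbf{r}(y,n)$ has absolute
value at most
\begin{equation}\label{eq:beta}
\beta_w(y,n):=\big(c_w^2\max\{1,|j(y)|_w\}\big)^{D+g}
\varrho_w(y)^{-n}\ \ge 1 .
\end{equation}
Summing over the places of $L$, we get
\begin{equation}\label{eq:global}
\sum_wd_w\log\beta_w(y,n)\ll(D+g+n)\big(h(j(y))+\log\ell\big).
\end{equation}

\subsection{Points with the same reduction}

Let $w$ be a finite place not dividing $6\ell$. If
$y=(A,\alpha)\in Y(\C_w)$ and $|j(y)|_w\le1$, then $A$ has good
reduction, and reduction is bijective on $\ell$-torsion. So $y$ has a
\emph{reduction} $(\bar A,\bar\alpha)$, defined up to isomorphism over
the residue field.

\begin{lemma}\label{lem:branch}
Suppose $|j(z)|_w=|j(z)-1728|_w=1$, and let $x$ have the same reduction
as $z$. Then $t:=j(x)-j(z)$ satisfies $|t|_w<1$, and
$F_x(X)=F_z(t+X)$ for every regular function $F$ on $Y$.
\end{lemma}

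\begin{proof}
Clearly $|t|_w<1=\varrho_w(z)$. Take the family constructed in Case~1
above, centered at $z$, with $\varrho\ge|t|_w$. Its fiber $x'$ at $X=t$
has the same reduction $(\bar A,\bar\alpha)$ as $z$ and $x$, and
$j(x')=j(x)$. An isomorphism between the curves underlying $x$ and $x'$
reduces to an automorphism of $\bar A$. This automorphism is $\pm1$,
since $j(\bar A)\ne0,1728$, so it preserves $\bar\alpha$. Hence the
isomorphism matches the level structures, and $x'=x$. Expanding the
family about $X=t$ gives the formula.
\end{proof}

\subsection{The congruences}

Put $\sigma:=(1728-j(E))/j(E)$ if $e=2$, and
$\sigma:=j(E)/(1728-j(E))$ if $e=3$. By \eqref{eq:family}, we have
$j(A_s)=j(E)$ when $s^e=\sigma$. Call a prime $v$ of $K$
\emph{admissible} if it lies above no prime of $\cQ$, and $v(\sigma)$
is positive and not divisible by $e$.

\begin{lemma}\label{lem:congruence}
Let $v$ be admissible, and let $w$ be a place of $L$ above $v$. For
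every $a$ there are pairwise disjoint subsets $\cX_{a,b}\subset\cX_a$,
indexed by the divisors $b\in\cN_{k-r}$ of $a$, with
$|\cX_{a,b}|=2^r\varphi(b)$ and the following property. Each
$x\in\cX_{a,b}$ has the same reduction at $w$ as some $z\in\cZ_b$, and
\[
|j(x)-j(z)|_w\le|\pi_v|_w^{1/e}.
\]
\end{lemma}

\begin{proof}
Embed $\Qbar$ in $\C_w$ compatibly with $w$, and let $K'$ be the
maximal unramified extension of $K_v$. Choose $s$ with $s^e=\sigma$, so
that $|s|_w<1$ and $P=(A_s,\alpha')$ for some level structure
$\alpha'$. The curves $A_s$, $A_{\xi s}$ and $A_0$ have good reduction,
with the same reduced equation. Let $\alpha$ be the level structure on
$A_0$ with the same reduction as $\alpha'$.

We claim that $\alpha\in\cA$. Since $e\nmid v(\sigma)$, the extension
$K'(s)/K'$ is cyclic of degree $e$. So some element $\tau$ of the
inertia group has $\tau s=\xi s$. As $P\in Y(K)$, the pairs
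$(A_s,\alpha')$ and $(A_{\xi s},\tau\alpha')$ are isomorphic. The only
isomorphisms $A_s\to A_{\xi s}$ are $\pm\iota$, so
$\iota\alpha'=\tau\alpha'$. Now $\tau$ acts trivially on the residue
field, and reducing this equality shows that $\iota$ fixes the
reduction of $\alpha$. Hence $\iota\alpha=\alpha$.

Since $w\nmid a$, reduction gives a bijection $C\mapsto C_0$ between
the subgroups of order $a$ of $A_s$ and those of $A_0$. The points
$x=P/C$ and $z=(A_0,\alpha)/C_0$ have the same reduction. Let
$\cX_{a,b}$ consist of those $x$ for which $C_0=C'\oplus C''$, with
$C'$ of order $a/b$ and stable under $\cO$, and $C''$ primitive of
order $b$. These sets are disjoint. For $p\in\cP$, exactly two of the
$p+1$ lines in $A_0[p]$ are stable under $\cO$, so
$|\cX_{a,b}|=2^r\varphi(b)$.

Let $x\in\cX_{a,b}$. Since $\cO$ is principal, $C'$ is the kernel of
some $\gamma\in\cO$ of degree $a/b$. Therefore
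\[
z=(A_0,\gamma\alpha)/\gamma C''.
\]
Here $\gamma\alpha\in\cA$ by Lemma~\ref{lem:elliptic}, and $\gamma C''$
is primitive because $\gamma$ is an automorphism of the $\cO$-module
$A_0[b]$. Thus $z\in\cZ_b$.

Finally, $A_s$ and $A_0$ have good reduction over $K'(s)$, so their
$a$-torsion is rational over that field. Hence $j(x)-j(z)$ lies in the
maximal ideal of $K'(s)$, whose uniformizer has absolute value
$|\pi_v|_w^{1/e}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We keep $e$ fixed for the moment, and put
\[
\fd_e:=\frac1{[K:\Q]}\sum_{v\text{ admissible}}\log\mathrm{N}v .
\]

\begin{proposition}\label{prop:main}
We have $\Omega\,\fd_e\ll h(E)+\ell\log\ell$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:zero}, the matrix $\cM$ has a nonzero minor
$\Delta\in L$ of size $\delta D$. Let $\beta_w$ be the product of the
numbers $\beta_w(y,n)$ over all $N$ rows of $\cM$. Since each factor is
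at least one,
\begin{equation}\label{eq:trivial}
|\Delta|_w\le\beta_w\quad(w\text{ finite}),\qquad
|\Delta|_w\le N!\,\beta_w\quad(w\text{ Archimedean}).
\end{equation}
By \eqref{eq:sums} and \eqref{eq:D}, and since $B^2\le\ell$, we have
\[
\sum_{x\in\cX}\ \sum_{n<m(x)}(D+g+n)\le(D+g)BM+M^2\ll M^2 .
\]
The corresponding sum over $\cZ$ is $\ll|\cA|M^2\ll\ell M^2$. With
\eqref{eq:global} and \eqref{eq:heights}, this gives
\begin{equation}\label{eq:cost}
\sum_wd_w\log\beta_w\ll M^2\big(h(E)+\ell\log\ell\big).
\end{equation}

Now let $w$ lie above an admissible prime $v$; we improve
\eqref{eq:trivial} at $w$. For every $z\in\cZ$ we have
$|j(z)|_w=|j(z)-1728|_w=1$, by the definition of $\cQ$. So by
\eqref{eq:beta}, the vectors $\mathbf{r}(z,n')$ are $w$-integral for
all $n'\ge0$. Let $x\in\cX_{a,b}$, let $z\in\cZ_b$ be the point
supplied by Lemma~\ref{lem:congruence}, and put $t:=j(x)-j(z)$. By
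Lemma~\ref{lem:branch},
\[
\mathbf{r}(x,n)=\sum_{n'\ge n}\binom{n'}{n}t^{\,n'-n}\,\mathbf{r}(z,n')
\qquad(0\le n<m_a).
\]
The vectors $\mathbf{r}(z,n')$ with $n'<m_b$ are rows of $\cM$, and
$m_a\le m_b$. After these terms are subtracted, the entries of the row
$(x,n)$ have absolute value at most $|\pi_v|_w^{(m_b-n)/e}$.

Do this for all $a$, all $b\mid a$, and all $x\in\cX_{a,b}$. The rows
belonging to $\cZ$ are not changed, so the new matrix $\cM'$ satisfies
$\cM=U\cM'$ with $U$ a $w$-integral matrix. The sum of the exponents
$m_b-n$ over the altered rows is at least
\[
G:=\frac12\sum_a\sum_{b\mid a}2^r\varphi(b)\,m_am_b .
\]
By the Cauchy--Binet formula, $\Delta$ is a $w$-integral combination of
maximal minors of $\cM'$. By \eqref{eq:D}, such a minor omits at most
$\delta(g+2)$ rows, and each exponent $m_b-n$ is at most $M$. Hence
\begin{equation}\label{eq:gain}
|\Delta|_w\le\beta_w\,|\pi_v|_w^{(G-\delta(g+2)M)/e}.
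\end{equation}

We have $\sum_{w\mid v}d_w\log|\pi_v|_w=-\log\mathrm{N}v/[K:\Q]$. The
product formula for $\Delta$, with \eqref{eq:trivial} and
\eqref{eq:gain}, therefore gives
\[
\frac{G-\delta(g+2)M}{e}\,\fd_e\le\log N!+\sum_wd_w\log\beta_w .
\]
Divide by $M^2$ and let $M\to\infty$ with everything else fixed. Then
$G/M^2\to\Omega/2$ and $M^{-2}\log N!\to0$, and \eqref{eq:cost} gives
the proposition.
\end{proof}

\begin{lemma}\label{lem:mult}
The primes with $v(j(E))<0$ contribute $O((h(E)+\log\ell)/\ell)$ to
$\fn(E)$.
\end{lemma}

\begin{proof}
Those with $\ell\mid v(j(E))$ contribute at most $h(E)/\ell$. Suppose
that $v(j(E))$ is negative and prime to $\ell$. Then $E$ is a quadratic
twist of a Tate curve over $K_v$, and the local Galois image contains
an element of order $\ell$ whose only stable line is
$\mu_\ell$~\cite[Proposition~V.6.1]{Si}. The normalizer of a Cartan
subgroup has order prime to $\ell$, so $H$ is a Borel subgroup. The
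line $C\subset E[\ell]$ that it fixes must be $\mu_\ell$ at $v$, and so
$v(j(E/C))=\ell\,v(j(E))$. These primes therefore contribute at most
$h(j(E/C))/\ell$, and \eqref{eq:pazuki} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v\in R(E)$ with $v\nmid6$ and $v(j(E))\ge0$. If $v(j(E)-1728)$ is
odd, take $e=2$. Otherwise $3\nmid v(j(E))$, and we take $e=3$. In both
cases $v(\sigma)$ is positive and not divisible by $e$. So, for this
$e$, either $v$ is admissible or it lies above a prime of $\cQ$. The
primes of $K$ above a rational prime $q$ contribute at most $\log q$ to
$\fn(E)$. By \eqref{eq:Q} and Lemma~\ref{lem:mult},
\[
\fn(E)\ll\fd_2+\fd_3+\ell^{1/4}+\frac{h(E)}{\ell}.
\]
Proposition~\ref{prop:main} and Lemma~\ref{lem:omega} give
$\fd_e\ll(h(E)+\ell)/\Psi(\ell)$ for $e=2,3$. The last two terms obey
the same bound, since $\Psi(\ell)\le\ell^{1/2}$.
\end{proof}

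\section{Remarks}\label{sec:remarks}

\begin{remark}
We have not optimized the weights. Primes from a longer range, weighted
as in~\cite{So}, should replace $\log\log x$ by its square root in the
definition of $\Psi$. The upper bound for resonators in~\cite{So}
suggests that no choice of weights in this argument saves a power
of~$\ell$.
\end{remark}

\begin{remark}
Under ERH, \eqref{eq:chain} shows that a non-CM rational point on the
modular curve of a nonsplit Cartan normalizer has
$h(j)\gg\ell\,\Psi(\ell)$ when $\ell$ is large. To prove that all
integral points of that curve are CM points for large $\ell$, it would
thus suffice to show $\log|j|\ll\ell(\log\ell)^A$ for some fixed $A$.
With the linear lower bound one needed $\log|j|\le c\,\ell$ with $c$
small.
\end{remark}

\begin{remark}
The second inequality in \eqref{eq:chain} says that a curve with a
large exceptional prime has height much larger than the logarithm of
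the conductor of its best twist. To bound $\ell$ outright one would
need an inequality in the opposite direction, $h(E)\ll_K\fn(E)+1$. That
is a form of Szpiro's conjecture and a consequence of the $abc$
conjecture. Proofs of the latter have been announced (see the
statements quoted in~\cite[\S3]{Ten}); we have not examined them, and
nothing above depends on them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} W.~D. Banks, Landau--Siegel zeros over a base field and
effective Brauer--Siegel. arXiv:2610.31402.

\bibitem{BP} Yu.~Bilu and P.~Parent, Serre's uniformity problem in the
split Cartan case. \emph{Ann. of Math.} 173 (2011), 569--584.

\bibitem{DR} P.~Deligne and M.~Rapoport, Les sch\'emas de modules de
courbes elliptiques. In \emph{Modular functions of one variable II},
Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem{Do} E.~Dobrowolski, On a question of Lehmer and the number of
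irreducible factors of a polynomial. \emph{Acta Arith.} 34 (1979),
391--401.

\bibitem{GR} \'E.~Gaudron and G.~R\'emond, Th\'eor\`eme des p\'eriodes
et degr\'es minimaux d'isog\'enies. \emph{Comment. Math. Helv.} 89
(2014), 343--403.

\bibitem{GZ} B.~H. Gross and D.~B. Zagier, Heegner points and
derivatives of $L$-series. \emph{Invent. Math.} 84 (1986), 225--320.

\bibitem{Ke} B.~Kerr, A simpler proof that there are no Landau--Siegel
zeros. arXiv:2610.21099.

\bibitem{LV} E.~Larson and D.~Vaintrob, On the surjectivity of Galois
representations associated to elliptic curves over number fields.
\emph{Bull. Lond. Math. Soc.} 46 (2014), 197--209.

\bibitem{La} M.~Laurent, Sur quelques r\'esultats r\'ecents de
transcendance. \emph{Ast\'erisque} 198--200 (1991), 209--230.

\bibitem{LF} S.~Le~Fourn, Surjectivity of Galois representations
associated with quadratic $\Q$-curves. \emph{Math. Ann.} 365 (2016),
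173--214.

\bibitem{MW} D.~W. Masser and G.~W\"ustholz, Galois properties of
division fields of elliptic curves. \emph{Bull. Lond. Math. Soc.} 25
(1993), 247--254.

\bibitem{MWa} J.~Mayle and T.~Wang, On the effective version of Serre's
open image theorem. \emph{Bull. Lond. Math. Soc.} 56 (2024),
1399--1416.

\bibitem{Ma1} B.~Mazur, Modular curves and the Eisenstein ideal.
\emph{Publ. Math. IH\'ES} 47 (1977), 33--186.

\bibitem{Ma2} B.~Mazur, Rational isogenies of prime degree.
\emph{Invent. Math.} 44 (1978), 129--162.

\bibitem{OAI1} OpenAI, Uniform exclusion of Landau--Siegel zeros.
Preprint, 1 October 2026.

\bibitem{OAI2} OpenAI, The extended Riemann hypothesis for Dedekind
zeta functions. Preprint, 11 December 2026.

\bibitem{Pa} F.~Pazuki, Modular invariants and isogenies. \emph{Int. J.
Number Theory} 15 (2019), 569--584.

\bibitem{Se1} J.-P. Serre, Propri\'et\'es galoisiennes des points
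d'ordre fini des courbes elliptiques. \emph{Invent. Math.} 15 (1972),
259--331.

\bibitem{Se2} J.-P. Serre, Quelques applications du th\'eor\`eme de
densit\'e de Chebotarev. \emph{Publ. Math. IH\'ES} 54 (1981), 123--201.

\bibitem{Se3} J.-P. Serre, \emph{Lectures on the Mordell--Weil
theorem}. 3rd ed., Vieweg, 1997.

\bibitem{Si} J.~H. Silverman, \emph{Advanced topics in the arithmetic
of elliptic curves}. Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem{So} K.~Soundararajan, Extreme values of zeta and
$L$-functions. \emph{Math. Ann.} 342 (2008), 467--486.

\bibitem{Ten} \emph{Ten existential witnesses for the integers in the
rationals}. arXiv:2612.50279.

\end{thebibliography}
\end{document}
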